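\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal statistical stability for circle diffeomorphisms]{Optimal statistical stability for diffeomorphisms of the circle in every class of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of statistical stability, under $C^0$ perturbations of size $\delta$, for the class of $C^r$ circle diffeomorphisms whose rotation number has Diophantine type $\gamma$, for all $r\ge1$ and all finite $\gamma$. The H\"older exponent $1/(\gamma+1)$ of Galatolo and Sorrentino is the right one when $r>\gamma+1$. When $2\le r\le\gamma+1$ the invariant measure still varies in a H\"older way, but the optimal exponent drops to $1/(2\gamma+1)$. For $1<r<2$ the optimal modulus is $(\log 1/\delta)^{-1/(2-r)}$, and for $r=1$ it is logarithmic with exponent $1/\gamma$. For rotations we compute the modulus up to an absolute constant, for every irrational angle and every $\delta$.
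\end{abstract}

\maketitle

\section{Introduction}

An invariant measure describes the long-term statistics of a dynamical system. In applications the system is known only approximately, so one needs to know how far the measure can move when the map is changed by a small amount. A bound for this displacement is called a \emph{quantitative statistical stability} estimate. For hyperbolic systems such estimates are usually derived from mixing; see the survey \cite{Ba}.

\medskip

Circle diffeomorphisms with irrational rotation number are the basic examples without mixing. They were studied by Galatolo and Sorrentino \cite{GS}, whose main theorem is the following. Let $f$ be a $C^\infty$ diffeomorphism whose rotation number has finite Diophantine type $\gamma$, and let $\mu_f$ be its invariant probability measure. If a Borel map is uniformly $\delta$-close to $f$, then each of its invariant probability measures $\nu$ satisfies
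\begin{equation}\label{eq:GS}
W(\mu_f,\nu)=O(\delta^{\ell})\qquad\text{for every }\ell<\frac1{\gamma+1},
\end{equation}
where $W$ is the Wasserstein distance. Rotations show that the exponent cannot be raised.

Later work has treated linear dynamics in higher dimension. Sorrentino, Zhang and Zhu \cite{SZZ} considered Mather measures. Tu, Zhang and Zhu \cite{TZZ} proved, for linear flows on tori with Diophantine index $\tau$, the bound $O(\delta^{1/(\tau+1)})$ if $\tau>1$ and $O(\delta^{1/2}|\log\delta|)$ if $\tau=1$. The dependence of the \emph{rotation number} on a parameter is a related question, studied for instance in \cite{Gr,Ma,GK,La}.

\medskip

As remarked in \cite{GS}, the proof of \eqref{eq:GS} works whenever $f$ is bi-Lipschitz conjugate to a rotation. By \cite{KO} this covers the class $C^r$ with $r>\gamma+1$. With less regularity the conjugacy may fail to be bi-Lipschitz, or even absolutely continuous \cite{HS,LW}. To our knowledge no rate of stability was known for such maps. The purpose of this article is to remove the linearization hypothesis and to find the best rate in every class $C^r$. The answer is the following, where $\eps>0$ is arbitrary.

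\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
regularity & modulus of stability & upper bound & optimality\\ \hline
$r>\gamma+1$ & $\delta^{1/(\gamma+1)-\eps}$ & Corollary \ref{cor:smooth} & Theorem \ref{thm:rot}\\
$2\le r\le\gamma+1$ & $\delta^{1/(2\gamma+1)-\eps}$ & Theorem \ref{thm:C2} & Theorem \ref{thm:sharp}\\
$1<r<2$ & $(\log 1/\delta)^{-1/(2-r)}$ & Theorem \ref{thm:low} & Theorem \ref{thm:generic}\\
$r=1$ & $(\log 1/\delta)^{-1/\gamma+\eps}$ & Theorem \ref{thm:low} & Theorem \ref{thm:generic}
\end{tabular}
\end{center}

\smallskip

The exponent in the first line is that of \cite{GS}. The other three lines are our main contribution. In more detail, we obtain these results.

\begin{enumerate}
\item Let $q_n$ be the denominators of the convergents of the rotation number. For every irrational rotation the modulus of stability is comparable to $\min_n(1/q_n+q_n\delta)$, with absolute constants. In particular it has order exactly $\delta^{1/2}$ for angles of bounded type; see Theorem \ref{thm:rot}.

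\item For every $C^2$ diffeomorphism with irrational rotation number the modulus is at most $C\min_n(1/q_n+q_n^2\delta)$; see Theorem \ref{thm:C2}. For almost every rotation number, \eqref{eq:GS} holds for all $C^2$ diffeomorphisms; see Corollary \ref{cor:ae}.

\item For every $\gamma\ge1$ there is a $C^{\gamma+1}$ diffeomorphism, with rotation number of type $\gamma$, whose H\"older exponent is exactly $1/(2\gamma+1)$. Thus the optimal exponent has a jump at $r=\gamma+1$; see Theorem \ref{thm:sharp}.

\item Below $C^2$ the logarithmic bounds in the table hold, and they are optimal for each rotation number of finite type. Moreover, for each rotation number of type $\gamma$, \eqref{eq:GS} fails in every class $C^r$ with $r<\gamma+1$; see Theorems \ref{thm:low} and \ref{thm:generic}.
\end{enumerate}

The upper bounds are proved for the discrepancy, which dominates $W$, and for all approximately invariant measures. The lower bounds in items 3 and 4 use only the perturbations $x\mapsto f(x)+s$. In the second line of the table, optimality refers to the class of all rotation numbers of type $\gamma$. For a single such number we show that the best exponent lies between $1/(2\gamma+1)$ and $1/(2\gamma+2-r)$, and we do not compute it. It is not a function of $r$ and $\gamma$ alone, since both ends occur when $r=2$ and $\gamma=1$.

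\medskip

A few words on the proofs. As in \cite{GS}, we start from Ces\`aro averages and the Denjoy--Koksma inequality. With test functions adapted to the dynamics, the problem reduces to a lower bound for $|f^{q_n}(x)-x-p_n|$. If this displacement is very small at one point, then orbits spend a long time near that point, and the next partial quotient must be large. This mechanism is familiar from the study of rotation numbers \cite{Gr}. Our induction over the convergents is close to Watanabe's proof that $\|Df^n\|=o(n^2)$ in class $C^2$ \cite{Wa}, which followed the work of Polterovich and Sodin \cite{PS} on the interval. The scale $\exp(n^{2-r})$ for $r<2$ appears, on the interval, in the work of Borichev \cite{Bo}.

The examples are built by successive conjugations, in the manner of Anosov and Katok \cite{AK}. To reach regularity $\gamma+1$ we change the map, at each step, only on the long intervals of a tower. The sensitivity to perturbations accumulates on the short ones.

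\medskip

\noindent\textbf{Organization of the article.}
Section \ref{sec:rot} contains the definitions, a general stability inequality and the case of rotations. Upper bounds for diffeomorphisms are proved in Section \ref{sec:upper} and lower bounds in Section \ref{sec:lower}. Section \ref{sec:discr} applies the results to discretizations and random errors.

\section{The modulus of stability of irrational rotations}\label{sec:rot}

\subsection{Distances, moduli and return intervals}

Let $\Sone=\R/\Z$, let $m$ be Lebesgue measure and let $R_\alpha(x)=x+\alpha$. Diffeomorphisms preserve orientation, and we denote a map and its lift by the same letter. For non-integer $r$, $C^r$ is the usual H\"older class. We write $\nu(\phi)=\int\phi\,d\nu$. The letters $c,C$ denote positive constants which may change from line to line.

For probability measures $\mu,\nu$ on $\Sone$ put
\[
W(\mu,\nu)=\sup_{\Lip\phi\le1}|\mu(\phi)-\nu(\phi)|,\qquad
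\Disc(\mu,\nu)=\sup_{I\text{ arc}}|\mu(I)-\nu(I)|.
\]
Integration by parts and duality give the classical formula
\begin{equation}\label{eq:W}
W(\mu,\nu)=\min_{c\in\R}\int_0^1\big|\mu([0,x])-\nu([0,x])-c\big|\,dx .
\end{equation}
In particular $W\le\Disc$.

Throughout, $f$ is a $C^1$ diffeomorphism with irrational rotation number $\alpha\in(0,1)$, and $\mu=\mu_f$ is its unique invariant probability measure.

\begin{definition}
For $\delta>0$, with $\nu$ ranging over probability measures and $T$ over Borel maps of $\Sone$, let
\begin{align*}
\omega_f^-(\delta)&=\sup\{W(\mu,\nu):\ (f+s)_*\nu=\nu\text{ for some }|s|\le\delta\},\\
\omega_f(\delta)&=\sup\{W(\mu,\nu):\ T_*\nu=\nu\text{ for some $T$ with }\textstyle\sup_x\dist(Tx,fx)\le\delta\},\\
\omega_f^+(\delta)&=\sup\{\Disc(\mu,\nu):\ W(f_*\nu,\nu)\le\delta\}.
\end{align*}
\end{definition}

The quantity estimated in \cite{GS} is $\omega_f$. Since $W(f_*\nu,T_*\nu)\le\sup_x\dist(Tx,fx)$, we have
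\[
\omega_f^-\le\omega_f\le\omega_f^+.
\]

Let $a_n$ be the partial quotients of $\alpha$ and $p_n/q_n$ its convergents, with $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The numbers $q_n\alpha-p_n$ alternate in sign, and $\theta_n=|q_n\alpha-p_n|$ satisfies
\[
\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1},\qquad \frac1{2q_{n+1}}<\theta_n<\frac1{q_{n+1}}.
\]
We write $\alpha\in\mathcal D(\tau)$ if $|q\alpha-p|\ge cq^{-\tau}$ for all integers $p$ and $q\ge1$. This is equivalent to $q_{n+1}=O(q_n^\tau)$. The \emph{Diophantine type} of $\alpha$ is
\[
\gamma(\alpha)=\inf\{\tau:\alpha\in\mathcal D(\tau)\}=\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}.
\]
For $j\ge1$ set $\Psi_j(\delta)=\min_{n\ge0}(1/q_n+q_n^j\delta)$. Choosing the first $q_n\ge\delta^{-1/(j\tau+1)}$, we see that
\begin{equation}\label{eq:Psi}
\Psi_j(\delta)=O\big(\delta^{1/(j\tau+1)}\big)\qquad\text{if }\alpha\in\mathcal D(\tau).
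\end{equation}

Put $g_n=f^{q_n}-p_n$. Let $I_n(x)$ be the interval with endpoints $x$ and $g_n(x)$, and let
\[
d_n(x)=|I_n(x)|,\qquad b_n=\min_x d_n(x).
\]
We use the following classical facts; see \cite[Chapters II and V--VII]{He} and \cite[Chapters 11--12]{KH}.

\begin{itemize}
\item[(F1)] The distribution function $h$ of $\mu$ is continuous and $h\circ f=h+\alpha$. Hence $\mu(I_n(x))=\theta_n$. The intervals $f^iI_n(x)=I_n(f^ix)$ have disjoint interiors for $0\le i<q_{n+1}$, and they cover $\Sone$ for $0\le i<2q_{n+1}$.
\item[(F2)] (Denjoy--Koksma.) For $\phi$ of bounded variation,
\[
\Big|\sum_{i<q_n}\phi\circ f^i-q_n\mu(\phi)\Big|\le\Var\phi .
\]
\item[(F3)] (Denjoy.) If $V:=\Var\log Df$ is finite, then $h$ is a homeomorphism and $|\log Dg_n|\le V$.
\item[(F4)] (Herman, Katok.) If $f$ is $C^2$, then every $f$-invariant measurable function is constant $m$-almost everywhere.
\end{itemize}

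We also need the usual distortion estimate. Suppose that the intervals $J,\dots,f^{N-1}J$ have disjoint interiors. Then for $i\le N$ and $y,z\in J$,
\begin{equation}\label{eq:dist}
|\log Df^i(y)-\log Df^i(z)|\le A,\qquad Df^i(y)\le e^{A}\,\frac{|f^iJ|}{|J|}.
\end{equation}
Here one can take $A=V$. If $\log Df$ is $\rho$-H\"older with constant $L$, one can take $A=LN^{1-\rho}$, because $\sum_{i<N}|f^iJ|^\rho\le N^{1-\rho}$.

\subsection{Two-sided bounds for rotations}

\begin{theorem}[Stability of irrational rotations]\label{thm:rot}
For every irrational $\alpha$ and every $0<\delta\le1$,
\[
\tfrac1{20}\Psi_1(\delta)\le\omega_{R_\alpha}(\delta)\le\omega^+_{R_\alpha}(\delta)\le4\Psi_1(\delta).
\]
\end{theorem}

We begin with an inequality for general $f$, on which all our upper bounds rest.

\begin{lemma}\label{lem:basic}
Let $n\ge0$ and $\Gamma_N=\max_{0\le i\le N}\|Df^i\|_\infty$.
\begin{itemize}
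\item[(a)] If $V<\infty$, then $\omega_f^+(\delta)\le 4/q_{n+1}+2e^V\delta/b_n$.
\item[(b)] If $1\le N\le q_{n+1}$, then $\omega_f^+(\delta)\le 8/N+3N\Gamma_N\delta/b_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=q_{n+1}$ and $W(f_*\nu,\nu)\le\delta$. The complement of an arc is an arc, so it suffices to bound $\nu(I)-\mu(I)$ from above for every arc $I$. We may assume that $\mu(I)+2\theta_n<1$, since otherwise $\nu(I)-\mu(I)\le2/Q$.

Attach to the two ends of $I$ intervals $J_1,J_2$ of the form $I_n(y)$. Let $\phi$ be the continuous function which equals $1$ on $I$, is affine on $J_1$ and $J_2$, and vanishes elsewhere. Then $\Var\phi=2$, $\Lip\phi\le1/b_n$ and $\mu(\phi)\le\mu(I)+2/Q$. Put
\[
\psi=\sum_{i=0}^{Q-1}\Big(1-\frac{i+1}Q\Big)\phi\circ f^i .
\]
We have $\psi-\psi\circ f=\phi-\frac1Q\sum_{i<Q}\phi\circ f^i$, so (F2) gives
\begin{equation}\label{eq:cob}
1_I\le\phi\le\mu(I)+\frac4Q+\psi-\psi\circ f .
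\end{equation}

(a) The derivative of $\phi\circ f^i$ vanishes outside $f^{-i}J_1\cup f^{-i}J_2$. On $f^{-i}J_1$ its modulus is $Df^i/|J_1|\le e^V/|f^{-i}J_1|\le e^V/b_n$, by \eqref{eq:dist}. The intervals $f^{-i}J_1$, $0\le i<Q$, have disjoint interiors, and the same holds for $J_2$. Hence $\Lip\psi\le2e^V/b_n$. Integrating \eqref{eq:cob} against $\nu$ proves (a).

(b) An interval of length $b_n$ lies in some $I_n(x)$, so its first $Q$ iterates have disjoint interiors. The oscillation of $\psi$ on it is therefore at most $\Var\phi=2$. Thus $\psi_1(x)=b_n^{-1}\int_x^{x+b_n}\psi$ satisfies $|\psi-\psi_1|\le2$ and $\Lip\psi_1\le2/b_n$.

By the triangle inequality, $W(f^i_*\nu,\nu)\le\delta':=N\Gamma_N\delta$ for $i\le N$. Let $\bar\nu=\frac1N\sum_{i<N}f^i_*\nu$. Then $\nu(\phi)\le\bar\nu(\phi)+\delta'/b_n$, and
\[
\bar\nu(\psi-\psi\circ f)=\frac{\nu(\psi)-f^N_*\nu(\psi)}N\le\frac4N+\frac{2\delta'}{b_n}.
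\]
Integrating the second inequality of \eqref{eq:cob} against $\bar\nu$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
For a rotation $V=0$ and $b_n=\theta_n>1/(2q_{n+1})$. The upper bound follows from Lemma \ref{lem:basic}(a), and from $\omega^+\le1$ for the term $q_0=1$.

For the lower bound choose $n$ with $q_n\le\delta^{-1/2}<q_{n+1}$ and write $q=q_n$. Then $\Psi_1(\delta)\le2\min\{1/q,\,q_{n+1}\delta\}$.

If $\delta\ge\theta_n/q$, the rotation $R_{p_n/q}$ is $\delta$-close to $R_\alpha$. The uniform measure on one of its orbits is at distance $1/(4q)$ from $m$, which is enough. This is the example used in \cite{GS}.

If $\delta<\theta_n/q$, put $\eps=\delta q/\theta_n<1$ and $k(t)=t+\frac{\eps}{2\pi q}\sin2\pi qt$. The diffeomorphism $kR_\alpha k^{-1}$ preserves $k_*m$, and it is $\delta$-close to $R_\alpha$ because $|k(t+\alpha)-k(t)-\alpha|\le\eps\theta_n/q$. By \eqref{eq:W},
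\[
W(m,k_*m)=\min_c\int_0^1\Big|\frac{\eps\sin2\pi qt}{2\pi q}-c\Big|(1+\eps\cos2\pi qt)\,dt=\frac{\eps}{\pi^2q}\ge\frac{q_{n+1}\delta}{\pi^2},
\]
since the term containing the cosine integrates to zero. Finally $2\pi^2<20$.
\end{proof}

\begin{corollary}\label{cor:smooth}
If $\alpha\in\mathcal D(\tau)$ and $f$ is $C^r$ with $r>\gamma(\alpha)+1$, then $\omega_f^+(\delta)=O(\delta^{1/(\tau+1)})$.
\end{corollary}

\begin{proof}
Katznelson and Ornstein \cite{KO} proved that $h$ is a $C^1$ diffeomorphism if $f\in C^r$, $\alpha\in\mathcal D(\tau')$ and $r>\tau'+1$; see also \cite{KT}. Apply this with $\gamma(\alpha)<\tau'<r-1$. Homeomorphisms preserve $\Disc$, so $\omega_f^+(\delta)\le\omega^+_{R_\alpha}(\delta\Lip h)$. Now use Theorem \ref{thm:rot} and \eqref{eq:Psi}.
\end{proof}

\section{Stability of circle diffeomorphisms, upper bounds}\label{sec:upper}

\subsection{Diffeomorphisms of class $C^2$}

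The next result needs no arithmetic condition and no regularity of the conjugacy.

\begin{theorem}[Stability in class $C^2$]\label{thm:C2}
Let $f$ be a $C^2$ diffeomorphism with irrational rotation number $\alpha$. For every $\eps>0$ there is $C=C(f,\eps)$ such that, for all $n\ge1$ and $\delta>0$,
\begin{equation}\label{eq:C2}
\omega_f^+(\delta)\le\frac4{q_n}+C\delta\,q_n\prod_{j=1}^n(1+\eps a_j).
\end{equation}
In particular $\omega_f^+\le C(f)\Psi_2$. If $\alpha\in\mathcal D(\tau)$, then $\omega_f^+(\delta)=O(\delta^{1/(2\tau+1)})$.
\end{theorem}

We need two lemmas. The first one compares consecutive scales, and holds for any $C^1$ diffeomorphism.

\begin{lemma}\label{lem:neck}
Let $n\ge1$ and $a=a_{n+1}$. Let $x$ be a minimum point of $d_n$ and $J=I_{n-1}(x)$. Suppose that, for some $\eta\ge0$ and $0<\rho\le1$,
\[
|Dg_n(y)-1|\le\eta\,\big(|y-x|/|J|\big)^\rho\qquad\text{for all }y\in J.
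\]
Then $b_{n-1}\le|J|\le4ab_n\max\{1,(4a\eta)^{1/\rho}\}$.
\end{lemma}

\begin{proof}
Assume that $|J|>4ab_n$. Let $J'\subset J$ be the interval of length $4ab_n$ with endpoint $x$, and let $y$ be its other endpoint. The maps $g_n$ and $g_{n-1}$ move points in opposite directions, so $g_n$ moves $y$ towards $x$.

If $d_n\le2b_n$ on $J'$, then $g_n^j(y)\in J'$ for $0\le j\le2a$. This gives $2a\theta_n\le\mu(J)=\theta_{n-1}<(a+1)\theta_n$, which is impossible. Hence
\[
b_n<\max_{J'}d_n-d_n(x)\le4ab_n\,\eta\,\big(4ab_n/|J|\big)^\rho,
\]
and the claim follows.
\end{proof}

The second lemma says that the rescaled return maps become affine. Statements of this kind go back to Herman \cite{He}; compare \cite{Wa}. We give a proof based on automorphic measures, an idea from \cite{DY,NT}.

\begin{lemma}\label{lem:affine}
If $f$ is $C^2$, then
\[
\mathcal N_n:=\max\{d_{n-1}(x)\,|D^2g_n(y)|:\ x\in\Sone,\ y\in I_{n-1}(x)\}\longrightarrow0 .
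\]
\end{lemma}

\begin{proof}
Let $y_n\in J_n=I_{n-1}(x_n)$ realize the maximum, and consider the measure
\[
\xi_n=|J_n|\sum_{i<q_n}Df^i(y_n)\,\delta_{f^i(y_n)}.
\]
The chain rule and (F3) give $\mathcal N_n\le e^V|\xi_n(D\log Df)|$.

By \eqref{eq:dist} the atom at $f^i(y_n)$ has mass at most $e^V|f^iJ_n|$. The intervals $f^iJ_n$ have disjoint interiors, and their maximal length tends to zero because $h$ is a homeomorphism. So the $\xi_n$ have bounded mass, and each weak limit has the form $v\,m$ with $0\le v\le e^V$. For continuous $u$,
\[
\xi_n\big((u\circ f)Df-u\big)=|J_n|\big(u(g_ny_n)Dg_n(y_n)-u(y_n)\big)\longrightarrow0 .
\]
Thus $\int u\,(v\circ f^{-1})\,dm=\int uv\,dm$ for all $u$, and $v$ is constant by (F4). Since $\int D\log Df\,dm=0$, we conclude that $\xi_n(D\log Df)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
We claim that, for $n\ge1$,
\begin{equation}\label{eq:rec}
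\frac{\theta_n}{b_n}\le(1+16\,\mathcal N_na_{n+1})\,\frac{\theta_{n-1}}{b_{n-1}}.
\end{equation}
Take $x,J,a$ as in Lemma \ref{lem:neck}. Since $Dg_n(x)=1$, the lemma applies with $\rho=1$ and $\eta=\mathcal N_n$. If $4a\eta\ge1$, it gives $b_{n-1}\le16a^2\eta b_n$. Then \eqref{eq:rec} follows from $\theta_n\le\theta_{n-1}/a$.

If $4a\eta<1$, it gives $|J|\le4ab_n$, so $d_n\le b_n+\eta|J|\le(1+4a\eta)b_n$ on $J$. Let $H=h^{-1}$. For all real $t,u,v$,
\[
\int_t^{t+u}\big(H(s+v)-H(s)\big)\,ds=\int_t^{t+v}\big(H(s+u)-H(s)\big)\,ds,
\]
since both sides are the same second difference of a primitive of $H$. With $t=h(x)$, $u=q_{n-1}\alpha-p_{n-1}$ and $v=q_n\alpha-p_n$, this reads
\[
\int_Jd_n\,d\mu=\int_{I_n(x)}d_{n-1}\,d\mu .
\]
Hence $(1+4a\eta)b_n\theta_{n-1}\ge b_{n-1}\theta_n$, and \eqref{eq:rec} holds in this case too.

By Lemma \ref{lem:affine}, $16\mathcal N_n\le\eps$ for large $n$. Iterating \eqref{eq:rec} gives
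\[
\frac1{b_{n-1}}\le Cq_n\prod_{j\le n}(1+\eps a_j),
\]
and Lemma \ref{lem:basic}(a) yields \eqref{eq:C2}. Finally,
\[
(1+a_j/4)(1+a_{j+1}/4)\le1+a_ja_{j+1}\le q_{j+1}/q_{j-1},
\]
so $\prod_{j\le n}(1+a_j/4)\le2q_n$. This gives $\omega_f^+\le C\Psi_2$, and \eqref{eq:Psi} gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:ae}
For Lebesgue almost every $\alpha$, and for every $\alpha$ of bounded type, each $C^2$ diffeomorphism with rotation number $\alpha$ satisfies $\omega_f^+(\delta)=O(\delta^\ell)$ for all $\ell<1/2$.
\end{corollary}

\begin{proof}
In both cases $\gamma(\alpha)=1$ and
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\sum_{j\le n}\log(1+\eps a_j)=0 .
\]
For almost every $\alpha$ this follows from the ergodic theorem for the Gauss map and the integrability of $\log(1+a_1)$. Since $n=O(\log q_n)$, \eqref{eq:C2} gives $\omega_f^+\le C_j\Psi_j$ for every real $j>1$. Now use \eqref{eq:Psi}.
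\end{proof}

\subsection{Diffeomorphisms of class $C^r$ with $r<2$}

Here $f$ is allowed to have wandering intervals.

\begin{theorem}[Stability below $C^2$]\label{thm:low}
Let $f$ be a $C^r$ diffeomorphism with irrational rotation number $\alpha$.
\begin{itemize}
\item[(a)] Let $1<r<2$ and $\log q_{n+1}=O(q_n^{2-r})$, which holds whenever $\gamma(\alpha)<\infty$. Then $\omega_f^+(\delta)=O\big((\log1/\delta)^{-1/(2-r)}\big)$.
\item[(b)] Let $r=1$ and $\alpha\in\mathcal D(\tau)$. Then $\omega_f^+(\delta)=O\big((\log1/\delta)^{-1/\tau}\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $\rho=r-1$ and let $L$ be the $\rho$-H\"older constant of $\log Df$. Take $x,J$ as in Lemma \ref{lem:neck} and $A=Lq_n^{1-\rho}$. For $y\in J$ and $i<q_n$, \eqref{eq:dist} gives $|f^iy-f^ix|\le e^A|f^iJ|\,|y-x|/|J|$. Since $Dg_n(x)=1$,
\[
|\log Dg_n(y)|\le L\sum_{i<q_n}|f^iy-f^ix|^\rho\le\min\Big\{A,\ Ae^A\big(|y-x|/|J|\big)^\rho\Big\}.
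\]
As $|e^t-1|\le|t|e^{|t|}$, Lemma \ref{lem:neck} applies with $\eta=e^{3A}$. It gives
\[
\log\frac1{b_n}\le\log\frac1{b_{n-1}}+C\big(q_n^{1-\rho}+\log(4a_{n+1})\big).
\]
We sum these inequalities, using $q_{j+2}\ge2q_j$ and $a_1\cdots a_{n+1}\le q_{n+1}$. The result is
\[
\log(1/b_n)\le C(q_n^{1-\rho}+\log q_{n+1})\le Cq_n^{1-\rho}.
\]
Given $N\ge1$, choose $n$ with $q_n\le N<q_{n+1}$. By \eqref{eq:dist} applied to the intervals $I_n(y)$, we have $\Gamma_N\le\exp(LN^{1-\rho})/b_n$. Lemma \ref{lem:basic}(b) now gives
\[
\omega_f^+(\delta)\le8/N+\delta\exp(CN^{2-r})\qquad\text{for all }N\ge1 .
\]
Take the largest $N$ with $CN^{2-r}\le\frac12\log(1/\delta)$.

(b) We have $\Gamma_N\le e^{CN}$. The covering property in (F1) gives $1\le2q_{n+1}\Gamma_{2q_{n+1}}b_n$. So Lemma \ref{lem:basic}(b) yields $\omega^+_f(\delta)\le8/q_n+\delta e^{Cq_n}$ for all $n\ge1$. Take the largest $n$ with $Cq_n\le\frac12\log(1/\delta)$. Then $q_n\ge cq_{n+1}^{1/\tau}\ge c(\log1/\delta)^{1/\tau}$.
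\end{proof}

\section{Stability of circle diffeomorphisms, lower bounds}\label{sec:lower}

\subsection{Optimality of the exponent $1/(2\gamma+1)$}

One example covers the whole range $2\le r\le\gamma+1$.

\begin{theorem}\label{thm:sharp}
For every $\gamma\in[1,\infty)$ there are a $C^{\gamma+1}$ diffeomorphism $f$, with rotation number of Diophantine type $\gamma$, and nonzero numbers $s_n\to0$ with the following property. If $\nu_n$ is any ergodic invariant probability measure of $f+s_n$, then
\[
\lim_{n\to\infty}\frac{W(\mu_f,\nu_n)}{|s_n|^{\ell}}=\infty\qquad\text{for every }\ell>\frac1{2\gamma+1}.
\]
\end{theorem}

We first prove three lemmas. The first shows that many short return intervals make it easy to create a periodic orbit.

\begin{lemma}\label{lem:close}
Suppose that $V<\infty$. For every $n$ there is $s$ such that $f+s$ has rotation number $p_n/q_n$ and
\[
|s|\le e^V\Big(q_n\int\frac{d\mu}{d_n}\Big)^{-1}.
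\]
\end{lemma}

\begin{proof}
Write $q=q_n$. By invariance of $\mu$ there is $x$ with
\[
\Sigma:=\sum_{i=1}^q\frac1{d_n(f^ix)}\ge q\int\frac{d\mu}{d_n}.
\]
Assume that $y:=g_n(x)<x$; the other case is symmetric. For $s\ge0$ let $z_i=f^{-i}\big((f+s)^i(y)\big)$. Then $z_0=y$ and $f^i(z_i)-f^i(z_{i-1})=s$. If $z_q<x$, then $z_0,\dots,z_q$ lie in $I_n(x)$, and \eqref{eq:dist} gives
\[
z_i-z_{i-1}\ge se^{-V}d_n(x)/d_n(f^ix).
\]
Summing over $i$, we get $s<e^V/\Sigma$. By continuity, $z_q=x$ for some $s\in(0,e^V/\Sigma]$. For this $s$ we have $(f+s)^q(y)=f^q(x)=y+p_n$.
\end{proof}

Next we describe conjugacies supported on a tower. For $n\ge1$ put
\[
\iota_{n,i}(u)=i\alpha+\theta_{n-1}u,\qquad\sigma_n=\frac{q_n\alpha-p_n}{\theta_{n-1}} .
\]
We call the arcs $U_{n,i}=\iota_{n,i}([0,1])$, $1\le i\le q_n$, the \emph{floors of level $n$}. They have disjoint interiors. Their left endpoints cut the circle into arcs of lengths $\theta_{n-1}$ and $\theta_{n-1}+\theta_n$. Hence
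\begin{equation}\label{eq:count}
\begin{gathered}
\text{an arc of length $t\ge3\theta_{n-1}$ contains}\\
\text{at least $t/(6\theta_{n-1})$ floors of level $n$.}
\end{gathered}
\end{equation}
We drop the index $n$ when the level is clear.

\begin{lemma}\label{lem:tower}
Let $q=q_n$. Let $k_0,\dots,k_q$ be smooth diffeomorphisms of $\R$, compactly supported in $(0,1)$, with $k_q(u)=k_0(u+\sigma_n)-\sigma_n$. Define diffeomorphisms $k,P$ of $\Sone$ by
\[
k=\iota_i\,k_i\,\iota_i^{-1},\qquad P=\iota_i\,k_ik_{i-1}^{-1}\,\iota_i^{-1}\qquad\text{on }U_i,\quad1\le i\le q,
\]
and as the identity elsewhere. Then $kR_\alpha k^{-1}=P\circ R_\alpha$.
\end{lemma}

\begin{proof}
The map $R_\alpha kR_\alpha^{-1}$ is the product of the maps $\iota_{i+1}k_i\iota_{i+1}^{-1}$, $1\le i\le q$, which have disjoint supports. Since $\iota_{q+1}(u)=\iota_1(u+\sigma_n)$ modulo $1$, the last of them equals $\iota_1k_0\iota_1^{-1}$. Therefore $k\circ(R_\alpha kR_\alpha^{-1})^{-1}=P$.
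\end{proof}

The third lemma provides the local model. From now on $\chi:\R\to[0,1]$ is a fixed smooth function, positive exactly on $(\frac14,\frac34)$ and equal to $1$ on $[\frac38,\frac58]$.

\begin{lemma}\label{lem:model}
For every sufficiently large $K$ there are a smooth diffeomorphism $\kappa$ of $\R$, supported in $[\frac14,\frac34]$, and intervals $F,S\subset[\frac14,\frac34]$ such that:
\begin{itemize}
\item[(a)] $|F|=1/(16K)$ and $D\kappa=K$ on $F$;
\item[(b)] $|S|\ge2/65$ and $D\kappa\le65/K$ on $S$;
\item[(c)] if $K|\sigma|\le1$, then $\kappa(u+\sigma)-\sigma=(\id+w)(\kappa(u))$, where $w$ is supported in $[\frac18,\frac78]$ and $\|w\|_{C^j}\le C_jK|\sigma|$ for every $j$.
\end{itemize}
The constants $C_j$ do not depend on $K$ or $\sigma$.
\end{lemma}

\begin{proof}
Fix a smooth $\zeta:\R\to[0,1]$ which vanishes only at $\frac12$, equals $(u-\frac12)^2$ near $\frac12$, and equals $1$ for $|u-\frac12|\ge\frac1{16}$. For $t\in[25,64]$ consider the positive function
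\[
X=1-\chi+\chi\cdot\Big(K\zeta+\frac tK(1-\zeta)\Big).
\]
As $K\to\infty$ with $t$ fixed, $\int_{1/4}^{3/4}du/X\to\pi/\sqrt t$. Indeed, the region $|u-\frac12|\ge\frac1{16}$ contributes $o(1)$. On the rest, the substitution $u=\frac12+v/K$ and dominated convergence give the limit $\int_\R dv/(v^2+t)$. Since $\pi/8<\frac12<\pi/5$, for large $K$ we can choose $t$ so that the integral equals $\frac12$.

Define $\kappa^{-1}(u)=\int_0^udv/X(v)$. Then $\kappa$ is supported in $[\frac14,\frac34]$ and $D\kappa=X\circ\kappa$. We have $X=K$ on $[\frac38,\frac7{16}]$ and $X\le65/K$ on $[\frac12-\frac1K,\frac12+\frac1K]$. The preimages $F,S$ of these two intervals under $\kappa$ satisfy (a) and (b).

Let $\Phi$ be the time-one map of the vector field $\sigma X$. Then $\kappa(u+\sigma)=\Phi(\kappa(u))$, so $w=\Phi-\id-\sigma$. This function vanishes at distance more than $|\sigma|$ from $[\frac14,\frac34]$. The estimate follows from $\|\sigma X\|_{C^j}\le C_jK|\sigma|$ and the variational equations.
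\end{proof}

We will estimate H\"older norms by the interpolation inequality. If $r\ge1$, $0<\lambda\le1$, $\|u\|_\infty\le A$ and $\|D^ju\|_\infty\le A\lambda^{1-j}$ for $1\le j\le\lceil r\rceil$, then
\begin{equation}\label{eq:interp}
\|u\|_{C^r}\le C_rA\lambda^{1-r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $r=\gamma+1$, $\bar r=\lceil r\rceil$ and $B=200$. Let $n_0$ be a large integer. The constants $c,C$ below depend only on $\gamma$, and not on $n_0$.

\smallskip
\emph{Step 1: parameters.} Define $\alpha$ by $a_1=\dots=a_{n_0}=1$ and $a_{n+1}=\lceil\exp(n^3\gamma^n)\rceil$ for $n\ge n_0$. Then $\log q_{n+1}\sim\sum_{j\le n}j^3\gamma^j$. Hence $\log q_{n+1}/\log q_n\to\gamma$, and $\alpha$ has type $\gamma$. Set $\lambda_{n_0}=\theta_{n_0-1}$ and, for $n\ge n_0$,
\[
\eta_n=(2^rB)^{-n}\lambda_n^{r-2},\qquad\lambda_{n+1}=\eta_n\lambda_n,\qquad K_n=\frac{\eta_n}{|\sigma_n|}=\eta_n\frac{\theta_{n-1}}{\theta_n}.
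\]
We have $\log(1/\lambda_{n_0})\le n_0$ and $\log(1/\lambda_{n+1})=\gamma\log(1/\lambda_n)+n\log(2^rB)$. Thus
\[
\log(1/\eta_n)\le\log(1/\lambda_{n+1})\le Cn^2\gamma^n .
\]
It follows that $K_n\ge\exp((n^3-Cn^2)\gamma^n)$, while $\eta_n\le B^{-n}$. So for $n_0$ large, all the $K_n$ are large and all the $\eta_n$ are small. Moreover,
\begin{equation}\label{eq:o1}
B^n=q_n^{o(1)},\qquad\lambda_{n+1}=q_n^{-o(1)},\qquad q_{n+1}=q_n^{\gamma+o(1)} .
\end{equation}

\smallskip
\emph{Step 2: induction.} For $n\ge n_0$ we construct a smooth diffeomorphism $H_n$ of $\Sone$ and two families of floors of level $n$, called \emph{long} and \emph{short}, with these properties.
\begin{itemize}
\item[(L)] The number of long floors is $M_n\ge B^{-n}/\lambda_n$. If $U_{n,i}$ is long, then $G=H_n\circ\iota_{n,i}$ satisfies $DG\ge2^{-n}\lambda_n$ and $\|D\log DG\|_{C^{\bar r}}\le1$ on $[0,1]$.
\item[(S)] There are at least $B^{-n}/\theta_{n-1}$ short floors. On each of them $DH_n\le B^n\theta_{n-1}/\lambda_n$.
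\end{itemize}
We start with $H_{n_0}=\id$, and declare every floor of level $n_0$ both long and short.

Given the data of level $n$, take $\kappa,F,S,w$ from Lemma \ref{lem:model} with $K=K_n$ and $\sigma=\sigma_n$. Then $\|w\|_{C^{\bar r+2}}\le C\eta_n$, so $\frac12\le D(\id+tw)\le2$ for $0\le t\le1$. For $0\le i\le q_n$ let $t_i$ be the number of long floors among $U_1,\dots,U_i$, divided by $M_n$. Put
\[
k_i=(\id+t_iw)\circ\kappa .
\]
Since $t_0=0$ and $t_{q_n}=1$, Lemma \ref{lem:tower} applies and gives maps $k$ and $P$. We set $H_{n+1}=H_n\circ k$.

Call a floor of level $n+1$ long if it lies in $\iota_{n,i}(F)$ for some long $U_{n,i}$. Each of these arcs has length $\theta_n/(16\eta_n)$. By \eqref{eq:count},
\[
M_{n+1}\ge M_n/(96\eta_n)\ge B^{-n-1}/\lambda_{n+1}.
\]
For such a floor $U_{n+1,i'}$ we have
\[
H_{n+1}\circ\iota_{n+1,i'}=G\circ(\id+t_iw)\circ\Lambda,
\]
where $\Lambda:[0,1]\to[0,1]$ is affine with slope $K_n\theta_n/\theta_{n-1}=\eta_n$. The derivative of this map is at least $2^{-n-1}\lambda_{n+1}$. The derivatives of orders $1,\dots,\bar r+1$ of $\log D(G\circ(\id+t_iw))$ are bounded by $C$. After composition with $\Lambda$ they are bounded by $C\eta_n$. This proves (L) at level $n+1$.

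Call a floor of level $n+1$ short if it lies in $\iota_{n,i}(S)$ for some short $U_{n,i}$. By \eqref{eq:count} there are at least $B^{-n}/(195\theta_n)$ of them. Also, whenever $U_{n,i}$ is short,
\begin{equation}\label{eq:short}
DH_{n+1}\le\frac{B^n\theta_{n-1}}{\lambda_n}\cdot\frac{130}{K_n}\le\frac{B^{n+1}\theta_n}{\lambda_{n+1}}\qquad\text{on }\iota_{n,i}(S).
\end{equation}
This proves (S) at level $n+1$.

\smallskip
\emph{Step 3: convergence in $C^r$.} Let $f_n=H_nR_\alpha H_n^{-1}$. Then $f_{n+1}=P_n\circ f_n$ with $P_n=H_nPH_n^{-1}$. If $U_i$ is not long, then $k_i=k_{i-1}$. So $P_n$ is the identity outside the images of the long floors.

On the image of a long floor, $P_n=G\circ(\id+v)\circ G^{-1}$, where
\[
v=M_n^{-1}\,w\circ(\id+t_{i-1}w)^{-1},\qquad\|v\|_{C^{\bar r}}\le C\eta_n/M_n .
\]
Write $G=G(0)+\lambda\widehat G$, where $\widehat G$ is a diffeomorphism of $[0,1]$ and $2^{-n}\lambda_n\le\lambda\le1$. By (L), $\widehat G$ and $\widehat G^{-1}$ are bounded by $C$ in $C^{\bar r+1}$. Hence
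\[
\|\widehat G\circ(\id+v)\circ\widehat G^{-1}-\id\|_{C^{\bar r}}\le C\eta_n/M_n .
\]
Rescaling and using \eqref{eq:interp}, we obtain
\[
\|P_n-\id\|_{C^r}\le C\frac{\eta_n}{M_n}(2^{-n}\lambda_n)^{1-r}\le C(2^{r-1}B)^n\eta_n\lambda_n^{2-r}=C2^{-n}.
\]
As long as $\|f_n-R_\alpha\|_{C^r}\le\frac12$, the function $f_{n+1}-f_n=(P_n-\id)\circ f_n$ has $C^r$ norm at most $C2^{-n}$. For large $n_0$, induction shows that this condition holds for all $n$. So $f_n$ converges in $C^r$ to a diffeomorphism $f$ with rotation number $\alpha$.

The map $k$ of level $n$ moves points by at most $\theta_{n-1}$. Therefore $H_n^{-1}$ converges uniformly to a monotone map $h$ with $h\circ f=h+\alpha$, and
\begin{equation}\label{eq:h}
\|h-H_{n+1}^{-1}\|_\infty\le\theta_n+\theta_{n+1}+\dots\le2\theta_n .
\end{equation}
The measure $dh$ is $f$-invariant. So $h$ is the distribution function of $\mu=\mu_f$ up to a constant, and $h_*\mu=m$.

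\smallskip
\emph{Step 4: the perturbation.} Suppose that $h(x)$ lies in the middle half of $\iota_{n,i}(S)$ for a short floor $U_{n,i}$. By (S), the set of such $x$ has $\mu$-measure at least $B^{-n}/65$. By \eqref{eq:h}, the interval $H_{n+1}^{-1}(I_n(x))$ lies within $3\theta_n$ of $h(x)$, hence inside $\iota_{n,i}(S)$. So \eqref{eq:short} gives $d_n(x)\le6B^{n+1}\theta_n^2/\lambda_{n+1}$. Therefore
\[
\int\frac{d\mu}{d_n}\ge cB^{-2n}\lambda_{n+1}q_{n+1}^2 .
\]
By Lemma \ref{lem:close} and \eqref{eq:o1}, there is $s_n$ such that $f+s_n$ has rotation number $p_n/q_n$ and
\begin{equation}\label{eq:sn}
0<|s_n|\le q_n^{-(2\gamma+1)+o(1)} .
\end{equation}

\smallskip
\emph{Step 5: the distance between the measures.} An ergodic measure $\nu_n$ of $f+s_n$ is uniform on an orbit of period $q_n$. Its distribution function takes values in $q_n^{-1}\Z$. By \eqref{eq:W} there is a translate $Z$ of this lattice such that
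\[
W(\mu,\nu_n)\ge\int_0^1\dist(h(x),Z)\,dx .
\]
Let $U_{n,i}$ be long, $G=H_n\circ\iota_{n,i}$ and $u\in[0,\frac18]$. Then $k_i(u)=u$, so $|h(G(u))-\iota_{n,i}(u)|\le2\theta_n$ by \eqref{eq:h}. On an interval of length $t\le1/q_n$, the average of $\dist(\cdot,Z)$ is at least $t/4$. Hence
\[
\int_{G([0,1/8])}\dist(h(x),Z)\,dx\ge2^{-n}\lambda_n\cdot\frac18\Big(\frac{\theta_{n-1}}{32}-2\theta_n\Big)\ge\frac{c\,2^{-n}\lambda_n}{q_n}.
\]
Summing over the long floors gives $W(\mu,\nu_n)\ge c(2B)^{-n}/q_n=q_n^{-1-o(1)}$. Together with \eqref{eq:sn}, this proves the theorem.
\end{proof}

\subsection{Lower bounds for a prescribed rotation number}

Let $\mathcal O^r_\alpha$ be the closure of the set of $C^\infty$ conjugates of $R_\alpha$ in the space of $C^r$ diffeomorphisms. It is a Baire space, and all its elements have rotation number $\alpha$.

\begin{theorem}\label{thm:generic}
Let $\alpha$ be irrational, and let $r$ and $\varpi$ be as in one of the following cases:
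\begin{itemize}
\item[(a)] $1\le r<2$ and $\varpi(\delta)=(\log1/\delta)^{-1/(2-r)}$;
\item[(b)] $r=1$ and $\varpi(\delta)=(\log1/\delta)^{-1/\beta}$, where $1<\beta<\gamma(\alpha)$;
\item[(c)] $r\ge2$ and $\varpi(\delta)=\delta^{1/(2\beta+2-r)}$, where $r-1<\beta<\gamma(\alpha)$.
\end{itemize}
Let $\varphi$ be a positive function with $\varphi(\delta)=o(\varpi(\delta))$ as $\delta\to0$. Then a generic $f\in\mathcal O^r_\alpha$ satisfies
\[
\limsup_{\delta\to0}\ \omega_f^-(\delta)/\varphi(\delta)=\infty .
\]
\end{theorem}

We first introduce two notions. Say that $f$ is \emph{$(q,\delta)$-closable} if
\[
(f-\delta)^q(x)<x+p<(f+\delta)^q(x)\qquad\text{for some }x\in\R,\ p\in\Z .
\]
Equivalently, $(f+s)^q$ has a fixed point on $\Sone$ for some $|s|<\delta$. This holds in particular if $\dist(f^qx,x)<\delta$ for some $x$. Next, let $E_q(\mu)$ be the $W$-distance from $\mu$ to the set of probability measures supported on at most $q$ points. If $f$ is $(q,\delta)$-closable, then $\omega_f^-(\delta)\ge E_q(\mu_f)$.

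\begin{lemma}\label{lem:seed}
In each case of Theorem \ref{thm:generic} there is $C$ such that the following holds for every small $\eps>0$ and some $c_\eps>0$. There are arbitrarily small $\delta$ for which one can find an integer $q'$ and a $C^\infty$ conjugate $g=kR_\alpha k^{-1}$ with
\[
\|g-R_\alpha\|_{C^r}\le C\eps,\qquad g\text{ $(q',\delta)$-closable},\qquad E_{q'}(\mu_g)\ge c_\eps\varpi(\delta).
\]
\end{lemma}

\begin{proof}
In each construction below, the density of $\mu_g=k_*m$ is at least $\frac12$ on a set of length at least $\frac12$. The distance to a set of $q'$ points exceeds $1/(8q')$ outside a set of length at most $\frac14$. Using this distance as a test function, we get $E_{q'}(\mu_g)\ge1/(64q')$. So the last condition will follow from $1/q'\ge c_\eps\varpi(\delta)$, which is immediate from the values of $q'$ and $\delta$ in each case. Write $q=q_n$, with $n$ large.

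\smallskip
(a) Let $\Phi^t$ be the flow of the vector field $-(u-\frac12)\chi(u)$. Apply Lemma \ref{lem:tower} with
\[
k_i=\Phi^{t_i},\qquad t_i=\eps q^{1-r}\min\{i,q-i\}.
\]
This is allowed because $k_0=k_q=\id$. The map $k$ is the identity on at least half of the circle. Since $|t_i-t_{i-1}|\le\eps q^{1-r}$, \eqref{eq:interp} gives $\|g-R_\alpha\|_{C^r}\le C\eps q^{1-r}\theta_{n-1}^{1-r}\le C\eps$.

For $i=\lfloor q/2\rfloor$ we have $Dk=e^{-t_i}\le\delta:=\exp(-\eps q^{2-r}/3)$ on the arc $\iota_i([\frac38,\frac58])$, which is longer than $1/(8q)$. By Dirichlet's theorem there is $1\le q'\le8q$ with $\dist(q'\alpha,\Z)\le1/(8q)$. So the arc contains two points $t$ and $t+q'\alpha$. The point $x=k(t)$ satisfies $\dist(g^{q'}x,x)<\delta$.

\smallskip
In the other two cases we take $q'=q$, and we choose $n$ among the infinitely many indices with $\theta_n\le q^{-\beta}$. Note that $\theta_n=o(1/q)$ along them. We extend functions given on $[0,1]$ with period $1$.

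\smallskip
(b) Define $k$ by $k(0)=0$ and $Dk(t)=A\exp(-\eps q^\beta\chi(qt))$, where $A\in[1,2]$ is chosen so that $k(1)=1$. Then $|\log Dg|\le\eps q^\beta\theta_n\|D\chi\|_\infty\le C\eps$. The function $g-R_\alpha$ has a zero, so $\|g-R_\alpha\|_{C^1}\le C\eps$.

Put $\delta=\exp(-\eps q^\beta)$. We have $Dk\le2\delta$ on an arc of length $1/(4q)>\theta_n$. Hence $\dist(g^qx,x)\le2\delta\theta_n<\delta$ for some $x$.

\smallskip
(c) Apply Lemma \ref{lem:model} with $K=\eps q^{\beta+1-r}$, which is large, and $\sigma=q\alpha-p_n$. Extend $\kappa-\id$ and $w$ periodically and put $k(t)=\kappa(qt)/q$. This map is the identity on half of the circle. We have $g(x)=x+\alpha+w(qx)/q$, so $\|g-R_\alpha\|_{C^r}\le CK\theta_nq^{r-1}\le C\eps$. In particular $\Var\log Dg\le C$.

There are $q$ disjoint arcs of length at least $2/(65q)$ on which $Dk\le65/K$. The images under $k$ of their middle halves have total $\mu_g$-measure at least $1/65$. On these images the function $d_n$ associated with $g$ is at most $65\theta_n/K$. By Lemma \ref{lem:close}, $g+s$ has rotation number $p_n/q$ for some $|s|\le C\theta_n/(qK)$. So we can take $\delta=C\eps^{-1}q^{-(2\beta+2-r)}$.
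\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal U_j$ be the set of $f\in\mathcal O^r_\alpha$ for which there are $\delta<1/j$ and $q$ such that $f$ is $(q,\delta)$-closable and $E_q(\mu_f)>j\varphi(\delta)$. Every $f\in\bigcap_j\mathcal U_j$ satisfies the conclusion. By unique ergodicity, $\mu_f$ depends continuously on $f\in\mathcal O^r_\alpha$. Hence $\mathcal U_j$ is open.

To prove that $\mathcal U_j$ is dense, it suffices to approximate $HR_\alpha H^{-1}$ for a fixed smooth $H$. Take $g,q',\delta$ from Lemma \ref{lem:seed} and put $f=HgH^{-1}$. For small $\eps$, the map $f$ is as $C^r$-close to $HR_\alpha H^{-1}$ as we wish. Let $\delta'=\delta\Lip H$. Then
\[
f-\delta'\le H(g-\delta)H^{-1},\qquad H(g+\delta)H^{-1}\le f+\delta',
\]
so $f$ is $(q',\delta')$-closable. Moreover
\[
E_{q'}(\mu_f)\ge E_{q'}(\mu_g)/\Lip(H^{-1})\ge c(\eps,H)\,\varpi(\delta').
\]
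Since $\varphi=o(\varpi)$, we have $f\in\mathcal U_j$ once $\delta$ is small enough.
\end{proof}

\begin{remark}
The maps for which the orbit of $0$ is dense form a dense $G_\delta$ subset of $\mathcal O^r_\alpha$. So a generic $f$ in Theorem \ref{thm:generic} is topologically conjugate to $R_\alpha$. The loss of H\"older stability below $C^2$ therefore occurs without wandering intervals, even when $\alpha$ is the golden mean.
\end{remark}

\section{Discretizations and random errors}\label{sec:discr}

As in \cite{GS}, the \emph{$N$-discretization} of $f$ is the map $T_N(x)=\lfloor Nf(x)\rfloor/N$. There, a rate of convergence for its invariant measures was obtained when $f$ is $C^\infty$. Our upper bounds give a rate in every class of regularity.

\begin{corollary}
Let $f$ be a $C^r$ diffeomorphism with rotation number $\alpha\in\mathcal D(\tau)$, and let $\nu_N$ be an invariant probability measure of $T_N$. Then, for $N\ge2$,
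\[
\Disc(\mu_f,\nu_N)\le C\cdot
\begin{cases}
N^{-1/(\tau+1)}&\text{if }r>\gamma(\alpha)+1,\\
N^{-1/(2\tau+1)}&\text{if }r\ge2,\\
(\log N)^{-1/(2-r)}&\text{if }1<r<2,\\
(\log N)^{-1/\tau}&\text{if }r=1.
\end{cases}
\]
The same bounds hold for the empirical measure of any orbit segment of $T_N$ of length at least $N$. They also hold for any stationary measure of a Markov chain $(x_j)$ on $\Sone$ with $\mathbb E\big[\dist(x_{j+1},f(x_j))\mid x_j\big]\le1/N$.
\end{corollary}

\begin{proof}
Each of these measures $\nu$ satisfies $W(f_*\nu,\nu)\le2/N$. Apply Corollary \ref{cor:smooth} and Theorems \ref{thm:C2} and \ref{thm:low}.
\end{proof}

\end{document}
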